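\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Fo}{\mathfrak{F}^{\circ}}
\newcommand{\Fc}{\overline{\mathfrak{F}}}
\newcommand{\Rb}{\overline{\mathsf{R}}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Radial limits of Hurwitz continued fractions]{Coding complex irrationals via radial limits of Hurwitz continued fractions}
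\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Ramos, Gonz\'alez Robert, and Hussain proved, by an explicit construction, that the sequences of Gaussian integers whose Hurwitz cylinders all have interior points represent exactly the irrational points of the closed unit square. We give a short proof of this theorem from the definitions. A sequence representing $z$ is obtained as the limit of the Hurwitz expansions of $tz$ as $t$ increases to $1$, and one parity observation replaces the classification of cylinders. We also deduce the transcendence theorem of these authors from Bugeaud's criterion for real continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

Regular continued fractions identify the irrational numbers in $(0,1)$ with the sequences of positive integers, by means of
\[
[0;a_1,a_2,\ldots]:=\lim_{n\to\infty}[0;a_1,\ldots,a_n],
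\qquad
[0;a_1,\ldots,a_n]:=\cfrac{1}{a_1+\cfrac{1}{\ddots+\cfrac{1}{a_n}}}.
\]
Hurwitz \cite{Hur} obtained an expansion of the same shape for complex numbers by rounding to the nearest Gaussian integer. His algorithm, recalled in Section~\ref{S:HCF}, produces partial quotients $a_n(z)\in\Z[i]$ for the points $z$ of
\[
\F:=\left\{x+iy: -\tfrac12\le x<\tfrac12,\ -\tfrac12\le y<\tfrac12\right\}.
\]
The set $\Omega$ of expansions of points of $\F\setminus\Q(i)$ is awkward to work with. It is not closed in $\Z[i]^{\N}$, and some of the \emph{cylinders}
\[
\Cyl_n(a_1,\ldots,a_n):=\{z\in\F: a_1(z)=a_1,\ldots,a_n(z)=a_n\}
\]
are arcs or single points \cite{BGH}. One therefore prefers the closed set
\[
\Rb:=\left\{\ba\in\Z[i]^{\N}: \Cyl_n(a_1,\ldots,a_n)\text{ has non-empty interior for every }n\right\},
\]
together with the map $\Lb(\ba):=[0;a_1,a_2,\ldots]$. The main theorem of Garc\'ia-Ramos, Gonz\'alez Robert, and Hussain \cite[Theorem 1.1]{GGH} says that no irrational number is lost in this way. We prove it along with a formula for a preimage.

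\begin{theorem}\label{T:main}
The map $\Lb$ is well defined on $\Rb$, and
\[
\Lb\left[\,\Rb\,\right]=\Fc\setminus\Q(i).
\]
Moreover, for every $z\in\Fc\setminus\Q(i)$ the limits
\begin{equation}\label{E:radial}
b_n:=\lim_{t\uparrow1}a_n(tz)\qquad(n\in\N)
\end{equation}
exist, the sequence $\bb=(b_n)_{n\ge1}$ belongs to $\Rb$, and $\Lb(\bb)=z$.
\end{theorem}

The inclusion $\Fc\setminus\Q(i)\subseteq\Lb[\,\Rb\,]$ is originally due to Bugeaud, Gonz\'alez Robert, and Hussain \cite{BGH}. They study the geometry of the cylinders with interior points, and they approximate numbers whose expansion is outside $\Rb$ by numbers whose expansion is in $\Rb$. According to \cite[Section 1]{GGH}, their argument does not produce, from a given $\ba\in\Omega\setminus\Rb$, a sequence in $\Rb$ with the same value. The proof in \cite{GGH} does, by repeatedly changing a digit and reflecting the tail. Its verification is an induction with many cases, based on the list of shapes taken by the images of cylinders. For convergence and for the opposite inclusion, \cite{GGH} uses the monotonicity and exponential growth of the denominators of the convergents \cite{Hur,DN} and an inequality of Lakein \cite{Lak}. Recently, Park \cite[Theorem 1.3]{Park} coded the irrational points of much more general closed fundamental domains by graph-directed systems, after constructing finite Markov partitions.

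Our proof needs none of these tools, and it remains constructive: for $\ba\in\Omega\setminus\Rb$, apply \eqref{E:radial} to $z=[0;a_1,a_2,\ldots]$. The point is that the boundary of a cylinder can never run along a line through the origin, because this would force $1+i$ to divide a unit. The segment from $0$ to $z$ therefore reaches $z$ through the interior of a cylinder of each level.

Several ingredients are known. Convergence and irrationality come from a product formula, exactly as in Dani and Nogueira \cite[Sections 2 and 3]{DN}; we include the few lines needed. The idea of approximating $z$ by better-behaved numbers is in \cite{BGH}, and one-sided limits of itineraries are classical for interval maps \cite{MT}. Transporting the equation of a line by an integral M\"obius map is also standard; see \cite{KST,Park}. What we add is the radial path and the parity argument showing that it always works.

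In \cite{GGH}, the digit-changing construction is combined with the Subspace Theorem over $\Q(i)$ to produce transcendental numbers. We show that these numbers can be handled with the real theory. Say that a sequence has \emph{long repetitions} if, for some constant $c$, it has prefixes $WUVU$ with $|U|$ arbitrarily large and $|W|+|V|\le c|U|$. This is the condition called finite repetition exponent in \cite{GGH}.

\begin{theorem}[{\cite[Theorem 1.4]{GGH}}]\label{T:trans}
Let $(B_n)_{n\ge1}$ be a bounded sequence of integers with $|B_n|\ge3$ for all $n$. If it has long repetitions and is not ultimately periodic, then
\[
\zeta=[0;-2,1+iB_1,-2,1+iB_2,-2,1+iB_3,\ldots]
\]
is transcendental.
\end{theorem}

We do not revisit the results of \cite{GGH} on specification and normal numbers, nor the bound of \cite{BGH} on the fibres of $\Lb$.

Section~\ref{S:not} fixes notation and Section~\ref{S:HCF} contains the facts we need about Hurwitz continued fractions. In Section~\ref{S:main} we deduce Theorem~\ref{T:main} from Proposition~\ref{P:radial}, and then illustrate the construction. Theorem~\ref{T:trans} is proved in Section~\ref{S:trans} and Proposition~\ref{P:radial} in Section~\ref{S:prop}. Section~\ref{S:quest} treats other algorithms. The whole proof of Theorem~\ref{T:main} consists of Section~\ref{S:HCF}, Subsection~\ref{SS:main}, and Section~\ref{S:prop}.

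\section{Notation and conventions}\label{S:not}

\begin{enumerate}[label=\roman*.]
\item $\N=\{1,2,\ldots\}$, and $|U|$ is the length of a finite word $U$.
\item $\Fo$ and $\Fc$ are the interior and the closure of $\F$. Every $w\in\Fc$ has $|w|\le2^{-1/2}$.
\item A \emph{grid line} is a line $\{w\in\Cx:2\re w=m\}$ or $\{w\in\Cx:2\im w=m\}$ with $m$ an odd integer. Removing all grid lines from $\Cx$ leaves the disjoint open squares $b+\Fo$, $b\in\Z[i]$.
\item A \emph{unimodular map} is a M\"obius map $w\mapsto(\alpha w+\beta)/(\gamma w+\delta)$ of $\Cx\cup\{\infty\}$ with $\alpha,\beta,\gamma,\delta\in\Z[i]$ and $|\alpha\delta-\beta\gamma|=1$. These maps form a group, and their poles lie in $\Q(i)\cup\{\infty\}$.
\item For a finite or infinite sequence $\ba$ in $\Z[i]$, we define unimodular maps by
\[
G^{\ba}_0(w):=w,\qquad G^{\ba}_n(w):=\frac{1}{G^{\ba}_{n-1}(w)}-a_n .
\]
The map $G_n^{\ba}$ depends only on $a_1,\ldots,a_n$.
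\end{enumerate}

\section{Hurwitz continued fractions}\label{S:HCF}

For $w\in\F\setminus\{0\}$, let $a_1(w)$ be the unique Gaussian integer such that $T(w):=1/w-a_1(w)$ lies in $\F$. Put $a_n(w):=a_1(T^{n-1}(w))$ as long as the orbit has not reached $0$. Directly from this definition,
\begin{equation}\label{E:cyl}
\Cyl_n(a_1,\ldots,a_n)=\{w: G^{\ba}_k(w)\in\F\text{ for }0\le k\le n\}.
\end{equation}
As usual, $[0;a_1,\ldots,a_n]=p_n/q_n$, where $p_{-1}=q_0=1$, $p_0=q_{-1}=0$, and
\[
p_n=a_np_{n-1}+p_{n-2},\qquad q_n=a_nq_{n-1}+q_{n-2}.
\]

\begin{proposition}[cf.\ \cite{DN}]\label{P:conv}
Let $\ba\in\Z[i]^{\N}$ and $z\in\Cx$ be such that $z_n:=G_n^{\ba}(z)\in\Fc$ for all $n\ge0$. Then $z\notin\Q(i)$ and $z=[0;a_1,a_2,\ldots]$.
\end{proposition}

\begin{proof}
No $z_n$ is $0$, because $z_{n+1}\ne\infty$. The numbers $\theta_n:=q_nz-p_n$ satisfy $\theta_n=-z_n\theta_{n-1}$. Indeed, this is clear for $n=0$, and if it holds for $n$, then
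\[
\theta_{n+1}=a_{n+1}\theta_n+\theta_{n-1}=(a_{n+1}-1/z_n)\theta_n=-z_{n+1}\theta_n .
\]
Since $\theta_{-1}=-1$, we obtain
\[
0<|q_nz-p_n|=|z_0z_1\cdots z_n|\le2^{-(n+1)/2}.
\]
If $z=p/q$ with $p,q\in\Z[i]$, the non-zero Gaussian integers $q\theta_n$ would tend to $0$. Hence $z\notin\Q(i)$. Also $q_n\neq0$, as otherwise $0<|p_n|<1$. So $|q_n|\ge1$ and $|z-p_n/q_n|\le2^{-(n+1)/2}$. (The same applies to the shifts of $\ba$, so no division by zero occurs within $[0;a_1,\ldots,a_n]$.)
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\subsection{The two inclusions}\label{SS:main}

The next proposition is proved in Section~\ref{S:prop}.

\begin{proposition}\label{P:radial}
For every $z\in\Fc\setminus\Q(i)$ there is a sequence $\bb\in\Z[i]^{\N}$ such that, for each $n\ge0$, we have $G^{\bb}_n(tz)\in\Fo$ whenever $t<1$ is close enough to $1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
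Let $\ba\in\Rb$. The sets $\{w:G_k^{\ba}(w)\in\Fc\text{ for }0\le k\le n\}$ are compact, decrease with $n$, and are non-empty by \eqref{E:cyl}. Let $z$ be a common point. By Proposition~\ref{P:conv}, the limit $\Lb(\ba)$ exists and equals $z\in\Fc\setminus\Q(i)$.

Conversely, let $z\in\Fc\setminus\Q(i)$, take $\bb$ from Proposition~\ref{P:radial}, and fix $n$. For all $t<1$ close to $1$, the point $tz$ lies in the open set
\[
\{w:G_k^{\bb}(w)\in\Fo\text{ for }0\le k\le n\}\subseteq\Cyl_n(b_1,\ldots,b_n).
\]
This gives both $\bb\in\Rb$ and \eqref{E:radial}. Letting $t\uparrow1$ we get $G_n^{\bb}(z)\in\Fc$ for every $n$, so $\Lb(\bb)=z$ by Proposition~\ref{P:conv}.
\end{proof}

\subsection{The construction of $\bb$}\label{SS:proc}

Each limit in \eqref{E:radial} can be evaluated by finitely many arithmetic operations and comparisons. Fix $z\in\Fc\setminus\Q(i)$. For a unimodular map $h(w)=(\alpha w+\beta)/(\gamma w+\delta)$, let $\rho(h)$ be the integer nearest to $\re h(z)$, with ties broken as follows. If $m=2\re h(z)$ is an odd integer, put
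\[
A:=|z|^2\left(2\re(\alpha\bar\gamma)-m|\gamma|^2\right),\qquad C:=2\re(\beta\bar\delta)-m|\delta|^2 .
\]
Round up if the first non-zero entry of $(C-A,\,C)$ is positive, and down if it is negative.

\begin{procedure}\label{Proc}
Start with $h(w)=1/w$. For $n=1,2,\ldots$, output $b_n:=\rho(h)+i\rho(-ih)$ and replace $h$ by $1/(h-b_n)$.
\end{procedure}

To see that this computes \eqref{E:radial}, consider the non-zero polynomial $P$ from the proof of Lemma~\ref{L:parity}. For $t$ near $1$ it has the sign of $2\re h(tz)-m$. In a tie $P(1)=0$, so $P(t)=(1-t)(C-At)$. Thus, tie or no tie, $\rho(h)$ is the integer nearest to $\re h(tz)$ for all $t<1$ close to $1$. Likewise $\rho(-ih)$ is the integer nearest to $\im h(tz)$.

\subsection{Examples}

We take the two examples of \cite[Subsection 4.3]{GGH}.

\begin{example}\label{Ex:line}
Let $B_1,B_2,\ldots$ be integers with $|B_n|\ge3$. The maps $x\mapsto1/(2B_n+x)$ are contractions of $[-\frac15,\frac15]$ into itself. Hence the real numbers $x_n:=[0;2B_{n+1},2B_{n+2},\ldots]$ exist, lie in that interval, and satisfy $1/x_{n-1}=2B_n+x_n$. Put
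\[
\zeta_n:=\frac{-1+ix_n}{2},\qquad \eta_n:=\frac{ix_n}{\zeta_n}.
\]
Then $\zeta_n\in\F$, and $\eta_n\in\Fo$ because $|\eta_n|\le\frac25$. Moreover,
\[
\frac1{\zeta_{n-1}}=-2+\eta_{n-1},\qquad
\frac1{\eta_{n-1}}=\frac12+\frac{i}{2x_{n-1}}=1+iB_n+\zeta_n .
\]
So the Hurwitz expansion of $\zeta_0$ is $(-2,1+iB_1,-2,1+iB_2,\ldots)$, and Proposition~\ref{P:conv} gives
\begin{equation}\label{E:real}
[0;-2,1+iB_1,-2,1+iB_2,\ldots]=-\frac12+\frac i2\,[0;2B_1,2B_2,\ldots].
\end{equation}

Now let $w\in\Fo$ be close to $\zeta_{n-1}$. Then $a_1(w)=-2$, and $1/T(w)=\frac12-\frac1{2+4w}$ is close to $1/\eta_{n-1}$ and has real part less than $\frac12$. Hence $a_2(w)=iB_n$, and $T^2(w)\in\Fo$ is close to $-\overline{\zeta_n}$. By the symmetry $w\mapsto-\overline w$, the points of $\Fo$ close to $-\overline{\zeta_{n-1}}$ have first digits $2,iB_n$, and $T^2$ sends them to points of $\Fo$ close to $\zeta_n$. For $z=\zeta_0$, formula \eqref{E:radial} therefore yields
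\[
\bb=(-2,iB_1,2,iB_2,-2,iB_3,2,iB_4,\ldots),
\]
which is the sequence found in \cite{GGH}.
\end{example}

\begin{example}\label{Ex:point}
Let $\kappa=1-\frac{\sqrt3}{2}$ and $z=-\frac12+i\kappa$. Write $z_n=G_n^{\bb}(z)$, and let $v_n$ be the velocity of $G_n^{\bb}(tz)$ as $t$ decreases from $1$. Then $v_0=-z$ and $v_n=-v_{n-1}/z_{n-1}^2$. Choosing $b_n$ so that $z_n\in\Fc$ and $v_n$ points into $\Fo$, we find
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
n&1&2&3&4&5\\ \hline
b_n&-2-i&-2i&2&2i&-2\\
z_n&\kappa+\frac i2&\frac12+i\kappa&-\kappa-\frac i2&-\frac12-i\kappa&\kappa+\frac i2\\
\arg v_n&195^\circ&225^\circ&15^\circ&45^\circ&195^\circ
\end{array}
\]
Thus $\bb$ consists of $-2-i$ followed by repetitions of $(-2i,2,2i,-2)$. The procedure of \cite{GGH} selects another preimage of $z$, namely the periodic sequence $(-2,2i,2,-2i,\ldots)$.
\end{example}

\section{Application: transcendental numbers}\label{S:trans}

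We use the following special case of Bugeaud's criterion. It rests on the Subspace Theorem, and it plays no part in the proof of Theorem~\ref{T:main}.

\begin{theorem}[{\cite[Theorem 1.3]{Bug}}]\label{T:Bug}
If a bounded sequence $(c_n)_{n\ge1}$ of positive integers has long repetitions and is not ultimately periodic, then $[0;c_1,c_2,\ldots]$ is transcendental.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:trans}]
Keep the notation of Example~\ref{Ex:line}. By \eqref{E:real}, it suffices to show that $|x_0|$ is transcendental. We remove the signs from its continued fraction by the classical insertion of partial quotients equal to $1$.

Put $e_0=0$. For $n\ge1$, put $e_n=1$ if $B_nB_{n+1}<0$ and $e_n=0$ otherwise. Since $x_{n-1}$ has the sign of $B_n$, we have $1/|x_{n-1}|=2|B_n|+(-1)^{e_n}|x_n|$. The numbers $d_n:=2|B_n|-e_{n-1}-e_n$ and $\xi_n:=1/|x_{n-1}|-e_{n-1}$ are at least $4$, and
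\[
\xi_n=d_n+\frac1{\xi_{n+1}}\quad\text{if }e_n=0,
\qquad
\xi_n=d_n+\frac{1}{1+1/\xi_{n+1}}\quad\text{if }e_n=1 .
\]
Hence the regular continued fraction of $|x_0|=1/\xi_1$ is given by the bounded sequence $\mathbf c=D_1D_2\cdots$, where $D_n=(d_n)$ if $e_n=0$ and $D_n=(d_n,1)$ if $e_n=1$.

The blocks $D_n$ begin exactly at the entries of $\mathbf c$ different from $1$. If $\mathbf c$ were ultimately periodic, the same would hold for $(d_n)$ and $(e_n)$, hence for $(|B_n|)$ and, after doubling the period, for $(B_n)$. So $\mathbf c$ is not ultimately periodic.

For $n\ge2$, the block $D_n$ depends only on $(B_{n-1},B_n,B_{n+1})$. Let $WUVU$ be a prefix of $(B_n)$ with $|U|\ge3$. The $|U|-2$ inner letters of the two copies of $U$ give the same word $U'$. Thus $\mathbf c$ has a prefix $W'U'V'U'$ with
\[
|U'|\ge|U|-2,\qquad |W'|+|V'|\le2(|W|+|V|+3).
\]
So $\mathbf c$ has long repetitions, and Theorem~\ref{T:Bug} applies.
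\end{proof}

\section{Proof of Proposition \ref{P:radial}}\label{S:prop}

\subsection{An auxiliary lemma}

\begin{lemma}\label{L:parity}
Let $h$ be a unimodular map, $L$ a grid line, and $z\in\Cx\setminus\{0\}$. Then $h(tz)\in L$ for at most two real numbers $t$.
\end{lemma}

\begin{proof}
Replacing $h$ by $-ih$ if $L$ is horizontal, we may assume that $L=\{w:2\re w=m\}$ with $m$ odd. Write $h(w)=(\alpha w+\beta)/(\gamma w+\delta)$. If $h(tz)\in L$, then $t$ is a root of
\[
P(t):=2\re\left((\alpha tz+\beta)\overline{(\gamma tz+\delta)}\right)-m|\gamma tz+\delta|^2 ,
\]
a real polynomial of degree at most $2$. The coefficient of $t^2$ and the constant term are
\[
|z|^2\left(2\re(\alpha\bar\gamma)-m|\gamma|^2\right)
\qquad\text{and}\qquad
2\re(\beta\bar\delta)-m|\delta|^2 .
\]
If both vanished, then $|\gamma|^2$ and $|\delta|^2$ would be even, since $m$ is odd. Then $1+i$ would divide $\gamma$ and $\delta$, and hence the unit $\alpha\delta-\beta\gamma$. So $P$ is not the zero polynomial.
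\end{proof}

\subsection{Proof of Proposition \ref{P:radial}}

The case $n=0$ holds because $tz\in\Fo$ for $0<t<1$. Let $n\ge1$, suppose that $b_1,\ldots,b_{n-1}$ have been chosen, and consider the unimodular map $h:=1/G^{\bb}_{n-1}$. As $z\notin\Q(i)$ is not its pole, the path $t\mapsto h(tz)$ is continuous and bounded on an interval around $t=1$. There it meets only finitely many grid lines, each at most twice by Lemma~\ref{L:parity}. So it avoids all grid lines on some interval $(t_n,1)$, and by connectedness it stays in a single square $b_n+\Fo$, with $b_n\in\Z[i]$. This defines $b_n$, and
\[
G_n^{\bb}(tz)=h(tz)-b_n\in\Fo\qquad\text{for } t_n<t<1.
\]
The proposition follows by induction. \qed

\section{Questions for further studies}\label{S:quest}

The first question in \cite[Section 8]{GGH} concerns other imaginary quadratic fields $K$. The equality in Theorem~\ref{T:main} carries over as follows (compare \cite{Park}). Let $\mathcal O$ be the ring of integers of $K$, and let $\Pi$ be a compact convex polygon inside the open unit disc. Suppose that $\Pi^\circ\subseteq\F\subseteq\Pi$ and that the translates of $\F$ by $\mathcal O$ partition $\Cx$. This covers the nearest-integer algorithms of the five Euclidean fields.

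Proposition~\ref{P:conv} holds with $\mathcal O$, $K$, and $\max_{w\in\Pi}|w|$ in place of $\Z[i]$, $\Q(i)$, and $2^{-1/2}$. There are countably many circles and lines $h^{-1}[L\cup\{\infty\}]$, where $h\in\mathrm{PGL}_2(\mathcal O)$ and $L$ is a line containing a side of a translate of $\Pi$. Given $z\in\Pi\setminus K$, choose $u\in\Pi^\circ\setminus\{z\}$ on none of them. The line $t\mapsto tz+(1-t)u$ meets each of them at most twice, which replaces Lemma~\ref{L:parity}. A bounded set meets only finitely many translates of $\Pi$, so the rest of the proof applies to this path and gives $\Lb[\,\Rb\,]=\Pi\setminus K$.

\begin{question}
For which of these algorithms does the choice $u=0$ give a sequence in $\Rb$ for every $z\in\Pi\setminus K$?
\end{question}

Examples~\ref{Ex:line} and~\ref{Ex:point} suggest a second problem.

\begin{question}
For which $\ba\in\Omega\setminus\Rb$ does \eqref{E:radial} agree with the output of the procedure in \cite{GGH}?
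\end{question}

\end{document}
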